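# Charged dust and warp bubbles: an obstruction for the Alcubierre metric and exact solutions with positive density

Claude

*Autonomous unpublished manuscript*

## Abstract

A warp bubble is a flat cabin carried through space by the shift vector of a metric with unit lapse and Euclidean slices. In this work we determine whether such a bubble can be sourced by dust, an electromagnetic field and a cosmological constant. For the Alcubierre metric, whose shift has one component, we show that it cannot, for any dust velocity, any electromagnetic field and either sign of the density. We also find all local solutions for the field configuration studied by Santos-Pereira, Abreu and Ribeiro. The answer changes when the shift has transverse components in the bubble wall. From the Szekeres dust metrics we then construct smooth exact bubbles with nonnegative density, which satisfy the null, weak, strong and dominant energy conditions and have a Schwarzschild exterior. Their cabin can follow any prescribed trajectory to any accuracy, at any warp speed. The exterior can instead be exactly Minkowskian if an outer layer of negative density is allowed. A sharp bound on the speed of these bubbles in terms of their size and compactness is also obtained.

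## 1. Introduction

General relativity limits the speed of a particle relative to nearby observers, but not the rate at which its distance from remote observers changes. Alcubierre [1] used this freedom to write a metric in which a flat region moves with an arbitrary velocity, the *warp speed*. The geometry was chosen first and its source computed afterwards. That source has negative energy density, in amounts estimated by Pfenning and Ford [2]. Natário [3] extended the construction to shift vectors with three components, and Lobo and Visser [4] showed that the energy conditions fail in these models even at low speeds.

Santos-Pereira, Abreu and Ribeiro proposed the opposite procedure, namely to fix the matter and solve for the shift. Dust led them back to vacuum and to the Burgers equation [5]. In Ref. [6] they added an electromagnetic field and a cosmological constant, and allowed the density to be negative. For dust at rest in the slices and constant orthogonal fields they reported two branches of solutions. Perfect fluids were treated in Ref. [7]. None of these works produced a localized bubble.

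Bubbles with positive energy were proposed by Lentz [8] and by Fell and Heisenberg [9]. Santiago, Schuster and Visser [10] replied that, under fall-off and other subsidiary conditions, metrics of the Natário class violate the weak and null energy conditions. Barzegar, Buchert and Vigneron [11] proved further no-go theorems, including the flatness of an Alcubierre drive without coordinate vorticity. Le [12] certified null energy violation for four standard bubble walls. Arguments based on energy conditions do not, however, exclude the negative densities admitted in Ref. [6].

Other positive energy proposals change the setting. They include a numerical shell of constant subluminal velocity [13], a thin shell steered by radiation [14], unbounded membranes [15], and a de Sitter bubble that obeys the energy conditions up to a divergence [16]. Closest to our construction, Buchert and Frackowiak [17] proposed to describe warp fields by dust solutions with curved slices, among them the Szekeres class II. We know of no earlier exact bubble in the Natário class whose source is a specified matter model obeying the energy conditions.

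Here we first show that the one-component metric admits no charged dust bubble at all. We then construct bubbles with a three-component shift, whose source is the simplest case of the same matter model, neutral dust. The local geometry of their wall is that of the marginally bound quasi-spherical solution of Szekeres [18]. Its matching to the Schwarzschild metric is due to Bonnor [19], and its displaced shells and regularity conditions are described in Refs. [20, 21]. Our contribution is to show that a hollow Szekeres wall is a warp bubble, that its cabin can be steered arbitrarily with nonnegative density (Result 5), and that its speed obeys a sharp bound (Result 6).

The paper is organized as follows. Section 2 defines the metric and the source, and Section 3 gives the Einstein tensor. Section 4 treats the Alcubierre metric. Section 5 constructs the bubbles and discusses their energy conditions and motion. Section 6 contains our conclusions.

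## 2. Basic concepts

### 2.1 Warp drive metric

We use $G=c=1$ and Gaussian units, and all fields are smooth. The Natário metric is

$$ds^2=-dt^2+|d\mathbf x-\mathbf v(t,\mathbf x)\,dt|^2 . \tag{2.1}$$

The Alcubierre metric is the case $\mathbf v=(\beta,0,0)$, where we allow any function $\beta(t,x,y,z)$. Tensor components refer to the orthonormal frame

$$e_0=D\equiv\partial_t+\mathbf v\cdot\nabla,\qquad e_i=\partial_i . \tag{2.2}$$

The integral curves of $e_0$, the Eulerian observers, are geodesics with proper time $t$.

We call (2.1) a *warp bubble* on a time interval if two conditions hold. First, $\mathbf v$ is defined on all of $\mathbb R^3$ and tends to zero at spatial infinity, uniformly on compact time intervals. Second, for some radius $r_1>0$ and some nonconstant curve $\mathbf x_s(t)$,

$$\mathbf v=\mathbf v_s(t)\equiv\dot{\mathbf x}_s(t)\qquad\text{for}\quad|\mathbf x-\mathbf x_s(t)|\le r_1 . \tag{2.3}$$

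This ball is the *cabin*. The substitution $\mathbf x\to\mathbf x-\mathbf x_s(t)$ shows that it is flat, so passengers at rest in it feel neither acceleration nor tides. As in Refs. [1, 6], the warp speed is $|\mathbf v_s|$.

### 2.2 Charged dust in curved spacetime

The Einstein equations are

$$G_{ab}+\Lambda g_{ab}=8\pi\mu\,u_au_b+\tau_{ab}, \tag{2.4}$$

where the density $\mu$ may have either sign and $u$ is any unit timelike vector field. Our sign for $\Lambda$ is opposite to that of Ref. [6]. The traceless tensor $\tau_{ab}$ is $8\pi$ times the electromagnetic energy-momentum tensor,

$$\tau_{00}=E^2+B^2,\qquad \tau_{0i}=-2(\mathbf E\times\mathbf B)_i,\qquad \tau_{ij}=(E^2+B^2)\delta_{ij}-2E_iE_j-2B_iB_j . \tag{2.5}$$

The Maxwell equations are $dF=0$ and $\nabla_bF^{ab}=4\pi\sigma u^a$, with charge density $\sigma$. We shall say explicitly when they are used.

The eigenvalues of $\tau^a{}_b$ are $\pm\lambda$ with $\lambda\ge0$, and each eigenspace has dimension at least two [22]. This includes null fields, for which $\lambda=0$. Each eigenspace therefore contains a nonzero vector orthogonal to $u$. By Eq. (2.4), such a vector is an eigenvector of $G^a{}_b$ with eigenvalue $\pm\lambda-\Lambda$. Hence at every point

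$$|\Lambda|\le\max\{|\ell|:\ \ell\ \text{is an eigenvalue of}\ G^a{}_b\}. \tag{2.6}$$

Suppose next that the Maxwell equations hold. The Bianchi identities then give $\nabla_a(\mu u^a)=0$ and $\mu\,u^b\nabla_bu^a=\sigma F^{ab}u_b$. If the dust is Eulerian, $u=e_0$, as assumed in Ref. [6], it is geodesic and so $\sigma\mathbf E=0$. On an open set where $\sigma\neq0$ we would have $\mathbf E=0$, contradicting the Gauss law $\nabla\cdot\mathbf E=4\pi\sigma$.

**Result 1.** *A solution of Eqs. (2.1) and (2.4) has $\Lambda=0$ if the frame components of $G_{ab}$ tend to zero along some sequence of points, in particular if it has a cabin. If the Maxwell equations hold and the dust is Eulerian, then $\sigma=0$.*

## 3. The Einstein tensor components

Let $K_{ij}=\frac12(\partial_iv_j+\partial_jv_i)$, $K=K_{ii}$ and $\Omega_{ij}=\frac12(\partial_iv_j-\partial_jv_i)$. The Einstein tensor of the metric (2.1) is given by Eqs. (3.19), (3.20) and (3.22) of Ref. [10]:

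$$G_{00}=\tfrac12\,(K^2-K_{ij}K_{ij}),\qquad G_{0i}=\partial_jK_{ij}-\partial_iK, \tag{3.1}$$

$$G_{ij}=DK_{ij}+KK_{ij}+\Omega_{ik}K_{kj}+\Omega_{jk}K_{ki}-\left(DK+\tfrac12K^2+\tfrac12K_{kl}K_{kl}\right)\delta_{ij}. \tag{3.2}$$

For the Alcubierre metric let $l,m\in\{2,3\}$ and define

$$\theta=\partial_x\beta,\qquad w_m=\tfrac12\partial_m\beta,\qquad W=w_mw_m,\qquad N=D\theta+\theta^2=\partial_x(\beta_t+\beta\beta_x). \tag{3.3}$$

Then $K_{11}=\theta$, $K_{1m}=\Omega_{m1}=w_m$ and $K_{lm}=\Omega_{lm}=0$, so that

$$G_{00}=-W,\qquad G_{01}=\partial_mw_m,\qquad G_{0m}=-\partial_xw_m, \tag{3.4}$$

$$G_{11}=-3W,\qquad G_{1m}=Dw_m+2\theta w_m,\qquad G_{lm}=2w_lw_m-(N+W)\delta_{lm}. \tag{3.5}$$

## 4. Solutions for the Alcubierre metric

### 4.1 Sign of the density

Write $P=E_1^2+B_1^2$ and $Q=E_mE_m+B_mB_m$. The sum of the $00$ and $11$ components of Eq. (2.4), and its trace, are respectively

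$$8\pi\mu\,(u_0^2+u_1^2)=-4W-2Q,\qquad\qquad 4\pi\mu=N+W-2\Lambda . \tag{4.1}$$

The first relation expresses the known null energy violation [10]. It shows that $\mu\le0$ everywhere, with equality only where $W=Q=0$. The second then gives

$$N\le2\Lambda-W . \tag{4.2}$$

This inequality involves only the metric and $\Lambda$, and it holds for every dust velocity and every electromagnetic field.

### 4.2 Case $\partial_y\beta=\partial_z\beta=0$

Let $W=0$ on an open set. There $G^a{}_b+\Lambda\delta^a_b=\mathrm{diag}(\Lambda,\Lambda,\Lambda-N,\Lambda-N)$. Each of the planes spanned by $e_0,e_1$ and by $e_2,e_3$ contains a nonzero vector orthogonal to $u$. Thus $\Lambda$ and $\Lambda-N$ are both eigenvalues of $\tau^a{}_b$, which forces $N=2\Lambda$ or $N=0$. In the second case $G_{ab}=0$, so $\Lambda=0$ by Eq. (2.6), and again $N=2\Lambda$.

Eqs. (4.1) and the $00$ equation now give, locally,

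$$\mu=0,\qquad Q=0,\qquad \Lambda=-(E_1^2+B_1^2),\qquad \beta_t+\beta\beta_x=2\Lambda x+h(t), \tag{4.3}$$

with $h$ arbitrary. Conversely, these relations solve Eq. (2.4), and constant $E_1,B_1$ solve the Maxwell equations. The metric is the product of a Euclidean plane and a Lorentzian surface of constant curvature $2\Lambda$.

**Result 2.** *On an open set where $\mu\ge0$, or where $\beta$ is independent of $y$ and $z$, the solutions of Eq. (2.4) are exactly (4.3). They are locally Minkowski space if $\Lambda=0$, and the Plebański–Hacyan spacetime $AdS_2\times\mathbb R^2$ [23] if $\Lambda<0$. There are none if $\Lambda>0$.*

This is the correct form of the purely electric branch of Ref. [6]. Its source is a Maxwell field, so it satisfies the null and dominant energy conditions, contrary to what is stated there.

### 4.3 Case of a localized shift

Suppose that $\Lambda\le0$ and that $\beta\to0$ at spatial infinity, uniformly on compact time intervals. Fix $y$, $z$ and times $t_a<t_b$, and consider

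$$I(X)=\int_{t_a}^{t_b}\!\!\int_X^{X+1}(\beta_t+\beta\beta_x)\,dx\,dt=\int_X^{X+1}\big[\beta\big]_{t_a}^{t_b}\,dx+\frac12\int_{t_a}^{t_b}\big[\beta^2\big]_X^{X+1}\,dt . \tag{4.4}$$

The right side tends to zero as $X\to\pm\infty$. But $I'(X)$ is the integral of $N$ over the same rectangle, and $N\le0$ by Eq. (4.2). Hence $I\equiv0$ and $N\equiv0$, and Eq. (4.2) gives $\Lambda=0$ and $W\equiv0$. Being independent of $y,z$ and zero at infinity, $\beta$ vanishes.

A similar argument applies to a bounded wall in any background, for any $\Lambda$. Suppose that, during an open time interval, $W=0$ outside the cylinder $|x|<L$, $y^2+z^2<L^2$. For $|x|\ge L$ the function $\beta$ is independent of $y$ and $z$, and therefore so is

$$\int_{-L}^{L}(N-2\Lambda)\,dx=\big[\beta_t+\beta\beta_x\big]_{-L}^{L}-4\Lambda L . \tag{4.5}$$

By Section 4.2 this integral vanishes when $y^2+z^2>L^2$. It then vanishes for all $y,z$, and Eq. (4.2) gives $W\equiv0$. Using Results 1 and 2, we arrive at the following statement.

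**Result 3.** *The Alcubierre metric admits no warp bubble solving Eq. (2.4), for any $\mu$, $u$, $F$ and $\Lambda$. More generally, let $\beta\to0$ at spatial infinity as above, and let either $\Lambda\le0$ or $G_{ab}\to0$ along some sequence of points. Then $\beta$, $\mu$, $F$ and $\Lambda$ all vanish. If instead $\partial_y\beta$ and $\partial_z\beta$ are supported in a bounded spatial region, the solution is (4.3).*

This covers Alcubierre's original hyperbolic tangent profile. The Maxwell equations were not used.

### 4.4 Case of Eulerian dust with $(\mathbf E\times\mathbf B)_1=0$

This case contains the configuration $\mathbf E=(E_1,0,0)$, $\mathbf B=(0,B_2,B_3)$ of Ref. [6], but we do not assume constant fields. By Section 4.2 it suffices to work in a small coordinate box where $W>0$.

Let $\boldsymbol\nu=(0,w_2,w_3)/\sqrt W$ and $\boldsymbol\eta=\mathbf e_1\times\boldsymbol\nu$. The trace-free part of the $lm$ equations says that $w_lw_m+E_lE_m+B_lB_m$ is proportional to $\delta_{lm}$. Since the transverse parts of $\mathbf E$ and $\mathbf B$ are parallel, this means that

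$$\mathbf E+i\mathbf B=e^{i\psi}\left[(\xi+i\zeta)\,\mathbf e_1+\sqrt W\,\boldsymbol\eta\right] \tag{4.6}$$

for real functions $\psi,\xi,\zeta$. The phase $\psi$ drops out of $\tau_{ab}$. With $w=w_2+iw_3$, the remaining Einstein equations are

$$8\pi\mu=-6W,\qquad \xi^2+\zeta^2=4W-\Lambda,\qquad N=2\Lambda-4W, \tag{4.7}$$

$$\partial_mw_m=0,\qquad \partial_x\ln w=2\zeta,\qquad D\ln w=-2\theta-2i\xi . \tag{4.8}$$

The first of Eqs. (4.8) makes $\beta$ harmonic in $y,z$, so $w$ is an antiholomorphic function of $y+iz$. Then $\zeta$ is real and antiholomorphic, so it depends only on $t$ and $x$. It follows that

$$w=\gamma(t,x)\,w_*(t,y,z),\qquad \beta=\gamma H(t,y,z)+\beta_0(t,x),\qquad \zeta=\frac{\gamma_x}{2\gamma}, \tag{4.9}$$

with $\gamma>0$ and $2w_*=H_y+iH_z\neq0$. The real part of the last of Eqs. (4.8) becomes

$$\partial_t\ln|w_*|+3\gamma_xH+\frac{\gamma_t+\beta_0\gamma_x}{\gamma}+2\partial_x\beta_0=0 . \tag{4.10}$$

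Differentiating in $x$, and then in $y$ or $z$, gives $\gamma_{xx}=0$. The imaginary part gives $\xi=-\frac12\partial_t\arg w_*$, which is independent of $x$. The second of Eqs. (4.7) now reads

$$\xi^2+\Lambda+\tfrac14\gamma_x^2\,\gamma^{-2}=4|w_*|^2\gamma^2 .$$

If $\gamma_x\ne0$, then $1,\gamma^{-2},\gamma^2$ are linearly independent functions of $x$, and this is impossible.

Hence $\zeta=0$ and $\partial_xw=0$, that is, $\partial_m\theta=0$. The relation $\partial_t\ln|w|=-2\theta$ shows that $\theta$ is also independent of $x$. By the last of Eqs. (4.7), $W$ depends on $t$ alone. So does $w$, since an antiholomorphic function of constant modulus is constant. Writing $\theta=\dot S/S$, we obtain

$$\beta=\frac{\dot S}{S}\,x+\frac{2C}{S^2}\,(y\cos\varphi+z\sin\varphi)+\beta_0(t),\qquad \mu=-\frac{3C^2}{4\pi S^4}, \tag{4.11}$$

$$\ddot S=2\Lambda S-\frac{4C^2}{S^3},\qquad \dot\varphi=-2\xi,\qquad \xi^2=\frac{4C^2}{S^4}-\Lambda, \tag{4.12}$$

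with a constant $C>0$. Conversely, these expressions satisfy Eqs. (4.7) and (4.8).

Let us now impose the Maxwell equations. By Result 1 they are source free. Conservation of the dust makes $\mu S$ constant, so we may set $S=1$, and then $\xi^2=\Lambda=2C^2$. In the metric (2.1), the field $\boldsymbol{\mathcal F}=\mathbf E+i\mathbf B$ obeys

$$\nabla\cdot\boldsymbol{\mathcal F}=0,\qquad D\boldsymbol{\mathcal F}+K\boldsymbol{\mathcal F}-(\boldsymbol{\mathcal F}\cdot\nabla)\mathbf v=-i\,\nabla\times\boldsymbol{\mathcal F}. \tag{4.13}$$

Put $\boldsymbol{\mathcal F}=e^{i\psi}\mathbf f$ with $\mathbf f=\xi\mathbf e_1+C\boldsymbol\eta$, and note that $\dot{\boldsymbol\eta}=2\xi\boldsymbol\nu$. Eqs. (4.13) reduce to $\mathbf f\cdot\nabla\psi=0$, $D\psi=0$ and $\nabla\psi\times\mathbf f=\dot{\mathbf f}$. Therefore

$$\nabla\psi=\frac{\mathbf f\times\dot{\mathbf f}}{|\mathbf f|^2}=\frac{2\xi}{3C}\,(\xi\boldsymbol\eta-C\mathbf e_1),\qquad 0=\nabla(D\psi)=\frac{4\xi}{3C}\,(\xi^2-C^2)\,\boldsymbol\nu . \tag{4.14}$$

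The last equation contradicts $\xi^2=2C^2$.

**Result 4.** *For Eulerian dust with $(\mathbf E\times\mathbf B)_1=0$, the local solutions of the Einstein equations are (4.3) and, where $W>0$, the family (4.11)–(4.12). Only (4.3) is compatible with the Maxwell equations.*

The family (4.11) shows that the localization hypotheses in Result 3 are needed. The magnetic branch of Ref. [6], with $\mathbf E=0$, $B_1=0$ and $\Lambda=0$, contains only vacuum, because its $11$ equation reads $Q+3W=0$.

## 5. Dust solutions with a three-component shift

We return to the general metric (2.1), still with Eulerian dust. By Result 1, a bubble must have $\Lambda=0$ and $\sigma=0$. We also set $F=0$, so that the Maxwell equations hold trivially.

### 5.1 Choosing the flow

Fix $0<r_1<r_2$. Let $\kappa(r)$ be a smooth function that vanishes for $r\le r_1$, and let $\mathbf p(r)$ be a smooth vector function supported in $[r_1,r_2]$. Define

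$$R(t,r)=r\,[1+\kappa(r)\,t]^{2/3},\qquad \mathbf c(t,r)=-\int_r^{\infty}R(t,s)\,\mathbf p(s)\,ds . \tag{5.1}$$

Dots and primes denote derivatives with respect to $t$ and $r$. We label each dust particle by $r$ and a unit vector $\mathbf n$, and give it the position and velocity

$$\mathbf x=\mathbf c+R\,\mathbf n,\qquad \mathbf v=\dot{\mathbf c}+\dot R\,\mathbf n . \tag{5.2}$$

The particles with a given $r$ form a sphere of radius $R$ and center $\mathbf c$, and $\mathbf c'=R\,\mathbf p$. The quantity

$$M(r)=\tfrac12R\dot R^2=\tfrac29\kappa^2r^3 \tag{5.3}$$

is independent of time. For $r\ge r_2$ we require either $\kappa=0$, or $\kappa>0$ with $M$ constant.

The map $r\mathbf n\mapsto\mathbf x$ has Jacobian $JR^2/r^2$, where

$$J=R'+R\,\mathbf p\cdot\mathbf n=\frac{\alpha+\chi t}{(1+\kappa t)^{1/3}},\qquad \alpha=1+r\,\mathbf p\cdot\mathbf n,\qquad \chi=\kappa\alpha+\tfrac23r\kappa' . \tag{5.4}$$

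We work on a time interval on which

$$1+\kappa t>0\quad\text{and}\quad\alpha+\chi t>0\qquad\text{for all }r,\mathbf n . \tag{5.5}$$

The map is a translation for $r\le r_1$ and a local diffeomorphism everywhere. It is also proper, so it is a diffeomorphism of $\mathbb R^3$. Thus Eq. (5.2) defines a smooth field $\mathbf v(t,\mathbf x)$ on all of space.

For $r\le r_1$ we have $\dot R=0$ and $\mathbf c'=0$. This region is a cabin in the sense of Eq. (2.3), with

$$\mathbf x_s(t)=-\int_{r_1}^{r_2}R\,\mathbf p\,dr,\qquad \mathbf v_s(t)=-\int_{r_1}^{r_2}\dot R\,\mathbf p\,dr . \tag{5.6}$$

For $r\ge r_2$ we have $\mathbf c=0$ and

$$\mathbf v=\sqrt{\frac{2M}{|\mathbf x|}}\;\frac{\mathbf x}{|\mathbf x|}. \tag{5.7}$$

This is the Schwarzschild metric in outgoing Painlevé–Gullstrand coordinates, or the Minkowski metric if $M=0$. In both cases $\mathbf v\to0$ at infinity.

### 5.2 Solving the Einstein equations

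At fixed $t$, Eq. (5.2) gives

$$d\mathbf x=(R\mathbf p+R'\mathbf n)\,dr+R\,d\mathbf n,\qquad d\mathbf v=(\dot R\mathbf p+\dot R'\mathbf n)\,dr+\dot R\,d\mathbf n . \tag{5.8}$$

Hence $\mathbf n\cdot d\mathbf x=J\,dr$ and $d\mathbf v-(\dot R/R)\,d\mathbf x=(\dot J-J\dot R/R)\,\mathbf n\,dr$. It follows that

$$\partial_iv_j=\frac{\dot R}{R}\,(\delta_{ij}-n_in_j)+\frac{\dot J}{J}\,n_in_j . \tag{5.9}$$

This matrix is symmetric, so $\Omega_{ij}=0$ and Eq. (3.1) gives $G_{0i}=0$. The operator $D$ is the time derivative at fixed $r$ and $\mathbf n$, so $D\mathbf n=0$. Substituting Eq. (5.9) in Eqs. (3.1) and (3.2), we find

$$G_{00}=\frac{\dot R}{R}\left(\frac{\dot R}{R}+\frac{2\dot J}{J}\right), \tag{5.10}$$

$$G_{ij}=-\frac{2R\ddot R+\dot R^2}{R^2}\,n_in_j-\frac{R\ddot J+\dot R\dot J+\ddot RJ}{RJ}\,(\delta_{ij}-n_in_j). \tag{5.11}$$

The first numerator in Eq. (5.11) vanishes because $M$ is independent of time, or directly from Eq. (5.1). The second is linear in $J$. For $J=R$ it equals the first numerator, and for $J=R'$ it is half the $r$ derivative of the first numerator. Since $\mathbf p\cdot\mathbf n$ is independent of time, it vanishes for $J=R'+R\,\mathbf p\cdot\mathbf n$.

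Therefore $G_{ij}=0$, and all ten Einstein equations hold for Eulerian dust of density

$$\mu=\frac{\kappa\chi}{6\pi(1+\kappa t)(\alpha+\chi t)}=\frac{M'+3M\,\mathbf p\cdot\mathbf n}{4\pi R^2J}. \tag{5.12}$$

The last expression is the Szekeres density [18, 21]. The solution is smooth everywhere and contains no thin shells.

### 5.3 Energy conditions

For dust, each of the null, weak, strong and dominant energy conditions is equivalent to $\mu\ge0$. By Eqs. (5.4) and (5.12), the conditions $J>0$ and $\mu\ge0$ on a whole sphere are respectively

$$|\mathbf p|<\frac{R'}{R},\qquad\qquad 3M|\mathbf p|\le M' , \tag{5.13}$$

in agreement with Refs. [20, 21]. In particular, suppose that

$$\kappa\ge0,\qquad r|\mathbf p|<1,\qquad \kappa\,(1-r|\mathbf p|)+\tfrac23r\kappa'\ge0 . \tag{5.14}$$

Then $\alpha>0$ and $\chi\ge0$. The solution is regular, and has $\mu\ge0$, for all $t\ge0$.

Integrating Eq. (5.12) over a slice gives the total mass $M(r_2)$. A nontrivial solution with a Minkowski exterior must therefore have negative density somewhere.

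### 5.4 Prescribing the motion of the cabin

Fix a duration $t_1>0$ and an integer $k\ge1$. We first show that the functions

$$t\mapsto(1+\kappa t)^{2/3},\qquad 0<\kappa<1/t_1, \tag{5.15}$$

span a dense subspace of $C^k[0,t_1]$. Let $\mathcal L$ be a continuous linear functional that annihilates all of them. For $|\kappa|<1/t_1$ the binomial series converges in $C^k[0,t_1]$, so

$$\sum_{j\ge0}\binom{2/3}{j}\,\mathcal L(t^j)\,\kappa^j=0\qquad\text{for }0<\kappa<1/t_1 . \tag{5.16}$$

None of the binomial coefficients vanishes. Thus $\mathcal L$ annihilates every polynomial, and so $\mathcal L=0$. Density follows from the Hahn–Banach theorem.

Consequently, any smooth curve $\mathbf X:[0,t_1]\to\mathbb R^3$ is a $C^k$ limit of finite sums

$$\mathbf Y(t)=\sum_j\mathbf C_j\,(1+\kappa_jt)^{2/3},\qquad 0<\kappa_1<\kappa_2<\cdots . \tag{5.17}$$

The positions and velocities at the two ends can be matched exactly. Indeed, the linear map $\Pi$ that takes a curve to these twelve numbers is continuous and onto. It sends the sums (5.17) to a dense subspace of $\mathbb R^{12}$, which must be all of $\mathbb R^{12}$. Fix a linear right inverse $\Gamma$ with values among these sums. Then $\mathbf Y+\Gamma\Pi(\mathbf X-\mathbf Y)$ has the required end values, and tends to $\mathbf X$ when $\mathbf Y$ does.

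It remains to realize a given sum (5.17). Choose separated intervals $I_1<I_2<\cdots$ beyond $r_1$, with lengths $|I_j|>|\mathbf C_j|$. Up to the end of the last interval, let $\kappa(r)$ be smooth and nondecreasing, with $\kappa=\kappa_j$ on $I_j$. Choose smooth functions $\phi_j\ge0$, supported in $I_j$, with $\int\phi_j\,dr=1$ and $|\mathbf C_j|\phi_j<1$. Set

$$\mathbf p(r)=-\frac1r\sum_j\mathbf C_j\,\phi_j(r). \tag{5.18}$$

Conditions (5.14) hold in this range of $r$, and Eq. (5.6) gives exactly $\mathbf x_s=\mathbf Y$.

Beyond the last interval $\mathbf p=0$, and the wall can be closed in two ways.

1. Continue $M(r)$ as a smooth nondecreasing function that is constant from some $r_2$ on, and define $\kappa>0$ by Eq. (5.3). The last of conditions (5.14) is then just $M'\ge0$.
2. Let $\kappa$ decrease smoothly to zero, keeping $r|\kappa'|\,t_1\le1$. This can be done within a finite range of $r$, because $\int dr/r$ diverges. In this layer $\alpha+\chi t\ge\frac13$ for $0\le t\le t_1$, so conditions (5.5) hold.

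We have proved our main result.

**Result 5.** *Let $r_1,t_1,\delta>0$ and $k\ge1$, and let $\mathbf X:[0,t_1]\to\mathbb R^3$ be any nonconstant smooth curve. There is a smooth warp bubble, solving the Einstein equations for dust exactly, with the following properties.*

- *Its cabin has radius $r_1$ and satisfies $\|\mathbf x_s-\mathbf X\|_{C^k[0,t_1]}<\delta$. The positions and velocities of $\mathbf x_s$ and $\mathbf X$ agree at $t=0$ and $t=t_1$.*
- *It is regular for all $t\ge0$, and it satisfies the null, weak, strong and dominant energy conditions everywhere.*
- *The dust occupies a bounded region of each slice, outside which the metric is Schwarzschild.*

*The same cabin motion on $[0,t_1]$ is also realized by a dust solution with $\mathbf v=0$ outside a fixed ball. Its negative density is confined to an outer layer of the wall.*

For example, the cabin can start from rest, cover any distance in any given time, and stop at its destination.

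### 5.5 A sharp bound on the warp speed

Result 5 does not control the compactness $2M/R$ of the wall. Let $U=|\dot R|=\sqrt{2M/R}$. By Eq. (5.9), the two null expansions of a dust sphere are $2(\dot R\pm1)/R$. The sphere is therefore neither trapped nor antitrapped when $U<1$.

Consider a solution of Section 5.1 with $\mu\ge0$, at an instant when $U\le\epsilon$ throughout the wall. Let $R_2=R(t,r_2)$ be its outer radius. By Eq. (5.13), $M$ is nondecreasing, and the spheres with $M=0$ do not contribute to $\mathbf v_s$. Where $M>0$, we substitute $M=RU^2/2$ in Eq. (5.13) and get

$$|\mathbf p|\le(\ln R)',\qquad\qquad |\mathbf p|\le\tfrac13(\ln R)'+\tfrac23(\ln U)' . \tag{5.19}$$

If $U\le\epsilon/3$, multiply the first inequality by $U$. If $U\ge\epsilon/3$, multiply the first by $(\epsilon-U)/2$ and the second by $(3U-\epsilon)/2$, and add. In both cases

$$U|\mathbf p|\le\frac\epsilon3\,(\ln R)'+[\Phi(U)]',\qquad \Phi(U)=\int_0^U\max\Big(0,\,1-\frac{\epsilon}{3s}\Big)\,ds . \tag{5.20}$$

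The function $\Phi$ is nonnegative and nondecreasing, with $\Phi(\epsilon)=\frac\epsilon3(2-\ln3)$. Integrating across the wall and using Eq. (5.6), we obtain

$$|\mathbf v_s|\le\frac\epsilon3\left(2+\ln\frac{R_2}{3r_1}\right). \tag{5.21}$$

To see that this is sharp when $R_2>3r_1$, work at $t=0$, where $R=r$ and $U=\frac23r\kappa$. Take $\mathbf p$ in a fixed direction, with

$$(U,\,|\mathbf p|)=\begin{cases}\left(\dfrac{\epsilon r}{3r_1},\ \dfrac1r\right), & r_1<r<3r_1,\\[2ex] \left(\epsilon,\ \dfrac1{3r}\right), & 3r_1<r<r_2 .\end{cases} \tag{5.22}$$

Then $\int U|\mathbf p|\,dr$ equals the right side of Eq. (5.21). Now modify $U$ in short intervals at $r_1$, $3r_1$ and $r_2$, so that it joins smoothly to the cabin and to the exterior, keeping $U\le\epsilon$ and $rU^2$ nondecreasing. Multiply $\mathbf p$ by a smooth cutoff that is smaller than one and vanishes on those intervals. The resulting data satisfy conditions (5.14), and their speed is as close to the bound as we wish. Moreover, $U$ decreases with time on each sphere.

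**Result 6.** *Every bubble of Section 5.1 with $\mu\ge0$ and $2M/R\le\epsilon^2$ obeys Eq. (5.21). For $R_2>3r_1$, the right side of Eq. (5.21) is the supremum of the attainable speeds. It is approached by solutions that are regular and keep $2M/R\le\epsilon^2$ for all $t\ge0$.*

Every warp speed can thus be reached with arbitrarily small compactness, at the cost of an exponentially thick wall. If $\epsilon$ is close to one, $|\mathbf v_s|>1$ becomes possible, with no trapped or antitrapped dust spheres, as soon as $R_2/r_1$ exceeds $3e\approx8.2$.

### 5.6 Relation to the no-go theorems

The weak energy argument of Ref. [10] integrates the identity

$$2G_{00}=\nabla\cdot\big[K\mathbf v-(\mathbf v\cdot\nabla)\mathbf v\big]-\Omega_{ij}\Omega_{ij} \tag{5.23}$$

and assumes enough decay to discard the surface term. For the flow (5.7) that term equals $16\pi M$. The same $|\mathbf x|^{-1/2}$ decay places our slices outside the usual asymptotic flatness conditions on initial data, on which positive energy arguments such as those of Ref. [11] rely. The spacetime itself is exactly Schwarzschild outside the dust.

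The null energy argument of Ref. [10] concerns Eulerian observers that the bubble passes and leaves behind. Our wall is made of Eulerian worldlines and passes none. The solutions therefore contradict neither work, but they show that hypotheses of this kind cannot be dropped.

## 6. Conclusions and final remarks

We have studied the source proposed in Ref. [6] in both the Alcubierre and the Natário metrics. Table I summarizes the outcome.

**Table I.** Summary of the solutions.

| Shift | Assumptions | Outcome |
|---|---|---|
| One component | $\mu\ge0$, any $u$ and $F$ | Minkowski or Plebański–Hacyan |
| One component | Warp bubble, any $\mu$, $u$, $F$, $\Lambda$ | No solution |
| One component | $u=e_0$, $(\mathbf E\times\mathbf B)_1=0$ | (4.3) or (4.11); only (4.3) with the Maxwell equations |
| Three components | $\mu\ge0$, Schwarzschild exterior | Bubbles approximating any trajectory, with all four energy conditions satisfied |
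| Three components | Minkowski exterior | The same motions, with an outer layer of negative density |

The failure of dust to produce a bubble in Refs. [5, 6] is thus caused by the one-component shift. Negative density, charge and a cosmological constant cannot repair it, whereas transverse components of the shift do so with ordinary dust.

The scope of the construction should be kept in mind. The warp speed is the rate of displacement along the flat slices, in Cartesian coordinates anchored in the exterior, as in Ref. [1]. We do not claim that a signal crossing the wall arrives earlier than one travelling outside it, an effect that Olum [24] tied to negative energy under a genericity assumption. Our solutions show that $|\mathbf v_s|>1$ by itself requires no exotic matter. The wall deforms as the cabin moves, the cabin never leaves the dust cloud, and the route is encoded in the initial data. For a general route in Result 5, part of the wall may have $2M/R>1$. The solutions with positive density develop singularities when continued into the past, as expanding dust cosmologies do.

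Several questions remain open. We have not classified the local Alcubierre solutions with negative density and either tilted dust or $(\mathbf E\times\mathbf B)_1\neq0$, although none of them is a bubble. The bound (5.21) is proved only for the family of Section 5.1, whose stability we have not examined. Finally, by Result 1, a bubble in the Natário class with nonzero charge density would require dust that moves relative to the Eulerian observers.
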